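# The magnetic Brunn–Minkowski theorem without needles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assouline proved that the Brunn–Minkowski inequality for minimizing magnetic geodesics is equivalent to a lower bound on the magnetic Ricci curvature. We give a short, self-contained proof of both implications, under the same hypotheses and with the same distortion coefficients. Placing the two sets in nearby slices of $M\times\mathbb R$ replaces the needle decomposition by one Riccati equation. The converse follows by shrinking one set to a point.

## 1. Introduction

### The theorem

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$, not necessarily complete, and let $\eta$ be a smooth one-form. Put $\Omega=d\eta$ and define the skew endomorphism $Y$ by $\langle Yv,w\rangle=\Omega(v,w)$. A *magnetic geodesic* is a curve whose velocity $T$ satisfies $|T|=1$ and $\nabla_TT=YT$. The *magnetic Ricci curvature* of a unit vector $v$ is
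$$\operatorname{Ric}_\Omega(v)=\operatorname{Ric}(v,v)-\delta\Omega(v)+\tfrac12|Yv|^2+\tfrac14|Y|^2 .$$
Here $|Y|$ is the Frobenius norm, and $\delta\Omega(v)=\sum_i(\nabla_{e_i}\Omega)(v,e_i)$ for an orthonormal basis $(e_i)$.

A *minimizer* is a curve $\gamma:[0,1]\to M$ of constant speed $\ell(\gamma)\ge0$ that minimizes
$$S(\gamma)=\operatorname{Len}(\gamma)-\int_\gamma\eta$$
among curves with the same endpoints. One may use either piecewise $C^1$ or Lipschitz curves: the infima agree by smoothing, and a constant-speed weak solution of the Euler–Lagrange equation is smooth. A nonconstant minimizer, parametrized by arclength, is a magnetic geodesic. As in [A26], we assume:

* **(I)** Every ordered pair of points is joined by a minimizer.
* **(II)** $S>0$ on every nonconstant closed piecewise $C^1$ curve.
* **(III)** The minimizers with endpoints in a given compact set all lie in one compact set.

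Let $\sigma_t(q)=\sin(t\sqrt q)/\sin\sqrt q$ for $q<\pi^2$. This means $t$ for $q=0$ and the corresponding ratio of hyperbolic sines for $q<0$. Put
$$\tau_t(\kappa)=t^{1/n}\,\sigma_t\!\Big(\frac{\kappa}{n-1}\Big)^{1-1/n}\quad\text{if }\kappa<(n-1)\pi^2,\qquad \tau_t(\kappa)=\infty\quad\text{otherwise}.$$
For $0<t<1$, the map $\tau_t:\mathbb R\to(0,\infty]$ is continuous. Fix $k\in\mathbb R$. With $\gamma$ ranging over the minimizers from $A_0$ to $A_1$, define
$$A_\lambda=\{\gamma(\lambda)\},\qquad \tau_t(A_0,A_1)=\inf_\gamma\tau_t\big(k\,\ell(\gamma)^2\big).$$

**Theorem (Assouline).** *Under (I)–(III), the following are equivalent.*

*(i) $\operatorname{Ric}_\Omega\ge k$ on all unit vectors.*

*(ii) For all Borel sets $A_0,A_1$ of positive volume and all $\lambda\in[0,1]$,*
$$\operatorname{Vol}(A_\lambda)^{1/n}\ge\tau_{1-\lambda}(A_0,A_1)\operatorname{Vol}(A_0)^{1/n}+\tau_\lambda(A_0,A_1)\operatorname{Vol}(A_1)^{1/n}.\tag{1}$$

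We use the convention $0\cdot\infty=0$, and $\operatorname{Vol}(A_\lambda)$ may be read as inner measure. For $k=0$ the coefficients are $1-\lambda$ and $\lambda$, and the statement is the main theorem (Theorem 3) of [A26]. For general $k$ it combines Theorems 4.1 and 5.1 there. As in that paper, the converse will use only $\lambda=\frac12$.

### Previous proofs

For $\eta=0$, the inequality is due to Cordero-Erausquin, McCann and Schmuckenschläger [CMS] and Sturm [St], and the converse to Magnabosco, Portinale and Rossi [MPR]. Assouline and Klartag [AK] treated horocycles in the hyperbolic plane.

The general implication (i)⇒(ii) was proved in [A24] by extending Klartag's needle decomposition [Kl] to Lagrangians. This requires a regularity theory for $L^1$ transport rays, a disintegration of volume along them, and control of the density and mass balance on almost every ray. The proof in [A26] quotes this theorem and a directed one-dimensional Borell–Brascamp–Lieb inequality. The recent Lorentzian results of Assouline and Manini [AM1, AM2] also rest on the needle theorem of [A24]. I know of no earlier proof that avoids needles.

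The implication (ii)⇒(i) is due to [A26]. Its proof constructs a special Hamilton–Jacobi solution, expands the two-point midpoint map to second order, and tests (1) on two adapted ellipsoids.

### What is new

The statement is Assouline's; the contribution here is the proof.

For (i)⇒(ii), we transport $A_0\times\{0\}$ to $A_1\times\{\varepsilon\}$ along magnetic geodesics of $M\times\mathbb R$. Each ray crosses each slice once, so there is no transport problem to solve along the ray. It crosses at a constant angle, so the Jacobian between slices is the determinant of its $n$ normal Jacobi fields. The Riccati equation controls the $n$-th root of this determinant, and the extra dimension costs only $O(\varepsilon^2)$ in curvature. We then let $\varepsilon\to0$. No disintegration, one-dimensional functional inequality or Monge–Ampère equation is used.

For (ii)⇒(i), we shrink $A_0$ to a point and read off the curvature from the volume element in polar coordinates.

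Several ingredients are borrowed, and we prove them in the form needed:

* The transport approach to Brunn–Minkowski comes from [Mc, CMS]. For splitting off one direction in the Riccati equation, see [St] and [V, Ch. 14].
* The cost $\sqrt{\varepsilon^2+|x-y|^2}$ was used in [LSW] to study regularity in Monge's problem.
* Lemma 1 is the known normal form of the magnetic Jacobi equation; see [As, AMT].
* Lemma 5 is a version of Mather's shortening lemma [Ma, BB]. For its use in parametrizing transport from an intermediate time, see [V, Ch. 8] and [Ke].
* The converse follows the Riemannian argument that measure contraction implies a Ricci bound [Oh, St].

Besides basic measure theory, ODE theory and calculus of variations, we use two textbook theorems.

**Kantorovich duality** [V, Thm. 5.10]. Let $\mu_0,\mu_1$ be Borel probability measures on compact metric spaces, and let $c$ be continuous on the product. There are a coupling $\pi$ of $\mu_0,\mu_1$ and continuous functions $\varphi,\psi$ such that $\psi(y)-\varphi(x)\le c(x,y)$ everywhere, with equality on $\operatorname{supp}\pi$.

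**Alexandrov's theorem** [V, Thm. 14.25]. Let $u:\mathbb R^n\to\mathbb R$ be semiconcave, meaning that $u-C|\cdot|^2$ is concave for some $C$. For almost every $z$ there is a quadratic polynomial $f$ such that $du_z=df_z$ and $du_y=df_y+o(|y-z|)$ as $y\to z$ through points where $u$ is differentiable.

## 2. The Jacobi equation

We will apply this section to both $M$ and $M\times\mathbb R$. Fix a magnetic geodesic with velocity $T$, and write a prime for $\nabla_T$. A *Jacobi field* is the variation field of a family of unit-speed magnetic geodesics. Let $P$ be the orthogonal projection onto $T^\perp$. On normal fields put
$$D\xi=P\xi',\qquad W\xi=PY\xi,\qquad \mathcal D=D-\tfrac12W .$$
Since $W$ is skew, $T^\perp$ has a $\mathcal D$-parallel orthonormal frame.

**Lemma 1.** *There is a field $K$ of symmetric endomorphisms of $T^\perp$, with $\operatorname{tr}K=\operatorname{Ric}_\Omega(T)$, such that the normal part $\xi=PJ$ of every Jacobi field satisfies $\mathcal D^2\xi+K\xi=0$. For two Jacobi fields,*
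$$\langle\mathcal D\xi_1,\xi_2\rangle-\langle\xi_1,\mathcal D\xi_2\rangle=\langle J_1',J_2\rangle-\langle J_1,J_2'\rangle-\Omega(J_1,J_2),\tag{2}$$
*and this quantity is constant.*

*Proof.* Differentiating $\nabla_TT=YT$ and $|T|=1$ along the variation gives
$$J''+R(J,T)T=(\nabla_JY)T+YJ',\qquad\langle J',T\rangle=0 .$$
Write $N=YT$ and $J=aT+\xi$. Then $a'=\langle\xi,N\rangle$ and $J'=D\xi+aN$. Project the first equation onto $T^\perp$. Since $DN=(\nabla_TY)T+WN$, the terms containing $a$ cancel, leaving
$$D^2\xi-WD\xi+\langle\xi,N\rangle N+R(\xi,T)T-(\nabla_\xi Y)T=0 .$$
This is $\mathcal D^2\xi+K\xi=0$, where
$$K\xi=R(\xi,T)T+\langle\xi,N\rangle N-\tfrac14W^2\xi+\tfrac12(DW)\xi-(\nabla_\xi Y)T .$$

The first three terms are symmetric. For normal fields $v,w$, differentiating $\langle Wv,w\rangle=\Omega(v,w)$ gives $\langle(DW)v,w\rangle=(\nabla_T\Omega)(v,w)$, because the two terms $\pm\langle v,N\rangle\langle w,N\rangle$ cancel. Hence $\langle Kv,w\rangle-\langle Kw,v\rangle=d\Omega(T,v,w)=0$. Also
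$$\operatorname{tr}K=\operatorname{Ric}(T,T)+|N|^2+\tfrac14\big(|Y|^2-2|N|^2\big)-\delta\Omega(T)=\operatorname{Ric}_\Omega(T).$$

Identity (2) follows from $J_i'=D\xi_i+a_iN$ and
$$\Omega(J_1,J_2)=\langle W\xi_1,\xi_2\rangle+a_1\langle N,\xi_2\rangle-a_2\langle N,\xi_1\rangle.$$
Its left side is constant because $K$ is symmetric. ∎

## 3. Adding a dimension

For $\varepsilon\ge0$ and $\gamma:[0,1]\to M$, put
$$S_\varepsilon(\gamma)=\int_0^1\sqrt{\varepsilon^2+|\dot\gamma|^2}\,dt-\int_\gamma\eta .$$
This is the action $S$ of the lift $t\mapsto(\gamma(t),\varepsilon t)$ in the Riemannian product $M\times\mathbb R$, with $\eta$ pulled back from $M$. Note that $S\le S_\varepsilon\le S+\varepsilon$.

For $\varepsilon>0$ the integrand is smooth on $TM$, and the Euler–Lagrange equation is
$$\nabla_{\dot\gamma}\dot\gamma=L\,Y\dot\gamma,\qquad L=\sqrt{\varepsilon^2+|\dot\gamma|^2}.\tag{3}$$
Its solutions have constant speed. Their lifts, parametrized by arclength, are magnetic geodesics of $M\times\mathbb R$. The *momentum* of a solution is the covector $p=\langle\dot\gamma,\cdot\rangle/L-\eta$. The map $\dot\gamma\mapsto p$ is a diffeomorphism from $TM$ onto the open set $\{|p+\eta|<1\}$.

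**Proposition 2.** *Assume $\operatorname{Ric}_\Omega\ge k$, and let $\varepsilon>0$ and $0<\lambda<1$. For $y$ near $z$, let $t\mapsto G_t(y)$, $t\in[0,1]$, be a smooth family of solutions of (3) with position $y$ and momentum $df_y$ at time $\lambda$, where $f$ is smooth. Suppose that $\Delta(t)=|\det d_zG_t|$ is positive on $[0,1]$.*

*Let $\ell$ be the speed of $\gamma(t)=G_t(z)$, and let $C_0$ bound $\frac12(|\delta\Omega|+|Y|^2)$ along $\gamma$. Then*
$$\tau_{1-\lambda}(\kappa)\,\Delta(0)^{1/n}+\tau_\lambda(\kappa)\,\Delta(1)^{1/n}\le1,\qquad\text{where }\kappa=k\ell^2-C_0\varepsilon^2 .$$

*Proof.* **The Riccati equation.** Lift the curves to $M\times\mathbb R$ and parametrize them by arclength measured from $t=\lambda$. Differentiating in $y$ along an orthonormal basis $w_1,\dots,w_n$ of $T_zM$ gives Jacobi fields $J_i$ along the lift of $\gamma$. Each $J_i$ differs from $(d_zG_t\,w_i,0)$ by a multiple of $T=(\dot\gamma,\varepsilon)/L$.

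Let $X(t)$ be the $n\times n$ matrix with columns $PJ_i$ in a $\mathcal D$-parallel orthonormal frame, and let $\nu$ be the unit vertical field. The projection $P:\nu^\perp\to T^\perp$ multiplies volume by the constant $\langle T,\nu\rangle=\varepsilon/L$. Thus
$$|\det X|=(\varepsilon/L)\,\Delta .$$

Along the slice $M\times\{\varepsilon\lambda\}$, the one-form dual to the unit velocity of the lifts restricts to $df+\eta$. Its exterior derivative is $\Omega$. This says exactly that the right side of (2) vanishes at $t=\lambda$ for each pair $J_i,J_j$. By Lemma 1, $U=\dot XX^{-1}$ is therefore symmetric for all $t$, and
$$\dot U+U^2+\widehat K=0,\qquad \operatorname{tr}U=\frac{d}{dt}\log\Delta,\qquad\text{where }\widehat K=L^2K .\tag{4}$$

Evaluating the magnetic Ricci curvature of the product gives
$$\operatorname{tr}\widehat K=\operatorname{Ric}(\dot\gamma,\dot\gamma)-L\,\delta\Omega(\dot\gamma)+\tfrac12|Y\dot\gamma|^2+\tfrac14L^2|Y|^2 .$$
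If $\ell=0$, this is nonnegative. Then (4) and $|U|^2\ge(\operatorname{tr}U)^2/n$ show that $\Delta^{1/n}$ is concave. The claim follows, since $\Delta(\lambda)=1$ and $\tau_t(\kappa)\le t$ for $\kappa\le0$.

If $\ell>0$, replacing $L$ by $\ell$ in the last display gives $\ell^2\operatorname{Ric}_\Omega(\dot\gamma/\ell)$. Since $0\le\ell(L-\ell)\le\varepsilon^2/2$,
$$\operatorname{tr}\widehat K\ge k\ell^2-\tfrac12\varepsilon^2|\delta\Omega| .\tag{5}$$

**The sharp coefficients.** Vertical translations preserve magnetic geodesics, so $\nu$ is a Jacobi field. Its normal part $P\nu=\nu-(\varepsilon/L)T$ has constant length $\ell/L$, and $\mathcal DP\nu=-\frac{\varepsilon}{2L}YT$. In our frame, the unit vector $e=(L/\ell)P\nu$ therefore satisfies
$$\ddot e+\widehat Ke=0,\qquad\langle\widehat Ke,e\rangle=|\dot e|^2\le\tfrac14\varepsilon^2|Y|^2 .$$

Write $Ue=ae+b$ with $b\perp e$, and put $\theta=\operatorname{tr}U-a$. By (4),
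$$\dot a=-|Ue|^2-|\dot e|^2+2\langle b,\dot e\rangle=-a^2-|b-\dot e|^2 .$$
Symmetry of $U$ gives $|U|^2\ge a^2+2|b|^2+\theta^2/(n-1)$. Using $|b-\dot e|^2\le2|b|^2+2|\dot e|^2$ and (5), we obtain
$$\dot\theta=-|U|^2-\operatorname{tr}\widehat K-\dot a\le-\frac{\theta^2}{n-1}-\operatorname{tr}\widehat K+2|\dot e|^2\le-\frac{\theta^2}{n-1}-\kappa .$$

Hence $\Delta=\alpha\beta^{n-1}$, where $\alpha=\exp\int_\lambda^ta$ is concave and $\beta=\exp\int_\lambda^t\frac{\theta}{n-1}$ satisfies $\ddot\beta+q\beta\le0$ with $q=\kappa/(n-1)$. Since $\beta>0$ on $[0,1]$, Sturm comparison gives $q<\pi^2$ and
$$1\ge\sigma_{1-\lambda}(q)\beta(0)+\sigma_\lambda(q)\beta(1).$$
Also $1\ge(1-\lambda)\alpha(0)+\lambda\alpha(1)$. Hölder's inequality combines these two bounds into the claim. ∎

## 4. Compactness

Let $c(x,y)$ be the minimum of $S$ over curves from $x$ to $y$. It satisfies the triangle inequality and vanishes on the diagonal. For nearby points in a compact set, it is at most a constant times $d(x,y)$. Hence it is continuous.

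**Lemma 3.** *Minimizers with endpoints in a given compact set have uniformly bounded length.*

*Proof.* By (III), they lie in a compact set $E$. Choose $h>0$ so that the magnetic geodesic $\gamma_v$ with initial velocity $v$ exists on $[0,h]$ for every unit vector $v$ over $E$. The continuous function
$$v\mapsto S(\gamma_v|_{[0,h]})+c(\gamma_v(h),\gamma_v(0))$$
is positive by (I) and (II), so it is at least some $b>0$.

Parametrize one of our minimizers by arclength, and let $x=\gamma(s)$ and $y=\gamma(s')$ with $s'\ge s+h$. By the triangle inequality,
$$c(x,y)+c(y,x)=S(\gamma|_{[s,s+h]})+c(\gamma(s+h),y)+c(y,x)\ge b .$$
Thus the points $\gamma(0),\gamma(h),\gamma(2h),\dots$ are uniformly separated in $E$, which bounds their number. ∎

Fix nonempty compact sets $A_0,A_1$. Choose a compact set $Q$ and a number $\Lambda$ so that every minimizer from $A_0$ to $A_1$ lies in the interior of $Q$ and has length less than $\Lambda$. Let $\mathcal C$ be the set of $\Lambda$-Lipschitz curves $[0,1]\to Q$ from $A_0$ to $A_1$.

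The set $\mathcal C$ is compact in the uniform topology. On it, $\int_\gamma\eta$ is continuous, because uniform convergence implies weak convergence of the bounded velocities. Length is lower semicontinuous, and hence so is $S_\varepsilon$.

For $\varepsilon>0$, an *$\varepsilon$-minimizer* is a curve minimizing $S_\varepsilon$ among curves of $\mathcal C$ with the same endpoints. One exists for each pair in $A_0\times A_1$. It has constant speed, since otherwise reparametrization would lower $S_\varepsilon$ by Jensen's inequality. A *$0$-minimizer* means a minimizer from $A_0$ to $A_1$.

**Lemma 4.** *If $\gamma_j$ is an $\varepsilon_j$-minimizer and $0\le\varepsilon_j\to0$, then a subsequence converges uniformly to a minimizer $\gamma$ from $A_0$ to $A_1$, with $\ell(\gamma_j)\to\ell(\gamma)$.*

*Proof.* Pass to a subsequence with $\gamma_j\to\gamma$ and $\ell(\gamma_j)\to\ell$. Comparison with a minimizer gives $S(\gamma_j)\le c(\gamma_j(0),\gamma_j(1))+\varepsilon_j$. In the limit,
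$$\ell-\int_\gamma\eta\le c(\gamma(0),\gamma(1))\le\operatorname{Len}(\gamma)-\int_\gamma\eta .$$
Since $\gamma$ is $\ell$-Lipschitz, equality holds throughout and $\gamma$ has constant speed $\ell$. ∎

In particular, $A_\lambda$ is compact. Moreover, there is $m>0$ such that, for all small $\varepsilon>0$,
$$\text{every $\varepsilon$-minimizer has speed $\le\Lambda-m$ and stays at distance $\ge m$ from }M\setminus Q.\tag{6}$$
The constraints on speed and position are then inactive, so $\varepsilon$-minimizers are smooth solutions of (3).

## 5. Proof of (i)⇒(ii)

First let $A_0,A_1$ be compact with positive volume, and let $0<\lambda<1$. Let $\mu_i$ be normalized volume on $A_i$. Fix $\varepsilon>0$ small enough for (6).

Let $c_\varepsilon(x,y)$ be the minimum of $S_\varepsilon$ over curves of $\mathcal C$ from $x$ to $y$. It is lower semicontinuous by compactness. It is upper semicontinuous because (6) lets us move the endpoints of an $\varepsilon$-minimizer by a $C^1$-small perturbation. Kantorovich duality gives a coupling $\pi$ of $\mu_0,\mu_1$ and continuous functions $\varphi,\psi$ with
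$$S_\varepsilon(\gamma)\ge\psi(\gamma(1))-\varphi(\gamma(0))\qquad(\gamma\in\mathcal C).\tag{7}$$
The curves attaining equality form a compact set $\Gamma$ of $\varepsilon$-minimizers, and every pair in $\operatorname{supp}\pi$ is joined by one of them. Put $Z_t=\{\gamma(t):\gamma\in\Gamma\}$.

**Lemma 5.** *Fix $0<t<1$. The momentum of $\gamma\in\Gamma$ at time $t$ is a locally Lipschitz function $p(z)$ of $z=\gamma(t)\in Z_t$. In coordinates near any point of $Z_t$, there is a semiconcave function $u$ with $du_z=p(z)$ on $Z_t$.*

*Proof.* Work in a chart around a point of $Z_t$. Fix a small $h>0$, and then a coordinate ball $B$ about that point, of radius much smaller than $h$. Let $3B$ be the concentric ball of three times the radius. For $\gamma\in\Gamma$ with $z=\gamma(t)\in B$ and momentum $p$ at time $t$, define the affine function
$$a_\gamma(y)=\varphi(\gamma(0))+S_\varepsilon(\gamma|_{[0,t]})+p\cdot(y-z)=\psi(\gamma(1))-S_\varepsilon(\gamma|_{[t,1]})+p\cdot(y-z).$$

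For $y\in3B$, bend $\gamma$ through $y$ by adding $(1-|s-t|/h)(y-z)$ to $\gamma(s)$ for $|s-t|\le h$. By (6), the bent curve lies in $\mathcal C$. By the first variation formula, its action on $[0,t]$ changes by $p\cdot(y-z)+O(|y-z|^2)$, and its action on $[t,1]$ changes by $-p\cdot(y-z)+O(|y-z|^2)$. The errors are uniform in $\gamma$, since the integrand is smooth and the velocities stay in a compact set.

Take a second such curve $\tilde\gamma$, with data $\tilde z,\tilde p$. Follow the bent $\gamma$ until time $t$ and the bent $\tilde\gamma$ afterwards. Applying (7) to this curve, and then exchanging the two roles, gives
$$|a_\gamma(y)-a_{\tilde\gamma}(y)|\le C\big(|y-z|^2+|y-\tilde z|^2\big)\qquad(y\in3B).\tag{8}$$
For $r$ slightly larger than $|z-\tilde z|$, the affine function $a_\gamma-a_{\tilde\gamma}$ is thus bounded in absolute value by $5Cr^2$ on the ball of radius $r$ about $z$. Its gradient has norm at most $5Cr$. Hence $|p-\tilde p|\le5C|z-\tilde z|$.

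Finally, let $u(y)=\inf_\gamma\big(a_\gamma(y)+C|y-\gamma(t)|^2\big)$, the infimum being over $\gamma\in\Gamma$ with $\gamma(t)\in B$. This function is finite and semiconcave. By (8), $|u(y)-a_\gamma(y)|\le C|y-z|^2$ on $3B$, so $du_z=p$. ∎

A solution of (3) is determined by its position and momentum at one time, and depends smoothly on them. Writing $Z=Z_\lambda$, we therefore obtain Lipschitz maps
$$F_t:Z\to Z_t,\qquad F_t(\gamma(\lambda))=\gamma(t)\qquad(0\le t\le1).$$
For $0<t<1$ they are bi-Lipschitz, by Lemma 5 at time $t$.

**The intermediate measure.** The continuous map $(F_0,F_1)$ on the compact set $Z$ has a Borel right inverse on its image, which contains $\operatorname{supp}\pi$. Push $\pi$ forward by this inverse. We get a probability measure $\mu$ on $Z$ with $(F_i)_*\mu=\mu_i$. For compact $E\subset Z$,
$$\mu(E)\le\mu_i(F_i(E))=\frac{\operatorname{Vol}(F_i(E))}{\operatorname{Vol}(A_i)}\qquad(i=0,1).\tag{9}$$
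Lipschitz maps preserve null sets, so $\mu$ has a density $\rho$ with respect to volume.

**The density bound.** For $\mu$-almost every $z$, the following hold: $z$ is a density point of $Z$, it is a Lebesgue point of $\rho$ with $\rho(z)>0$, and Alexandrov's theorem applies at $z$ to the function $u$ of Lemma 5 at time $\lambda$. Fix such a point, and let $f$ be the resulting quadratic polynomial.

For $y$ near $z$, let $G_t(y)$ solve (3) with position $y$ and momentum $df_y$ at time $\lambda$. These solutions exist on $[0,1]$, since the one through $z$ belongs to $\Gamma$. As $p(y)=df_y+o(|y-z|)$ on $Z$, we have in coordinates
$$F_t(y)=F_t(z)+d_zG_t(y-z)+o(|y-z|)\qquad(y\in Z).\tag{10}$$

Put $\Delta(t)=|\det d_zG_t|$. By (10), $F_i(Z\cap\overline B_r(z))$ lies within $o(r)$ of a possibly degenerate ellipsoid, and has volume at most $(\Delta(i)+o(1))\operatorname{Vol}(B_r(z))$. Letting $r\to0$ in (9) gives
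$$0<\rho(z)\operatorname{Vol}(A_i)\le\Delta(i)\qquad(i=0,1).\tag{11}$$

Also $\Delta(t)>0$ for $0<t<1$. Indeed, since $z$ is a density point, every direction is a limit of directions $(y-z)/|y-z|$ with $y\in Z$ and $y\to z$. As $F_t$ is bi-Lipschitz, (10) shows that $d_zG_t$ has no kernel.

Proposition 2 now applies, with $C_0=\frac12\max_Q(|\delta\Omega|+|Y|^2)$, which is independent of $\varepsilon$. Set
$$\tau_t^\varepsilon=\inf_{\gamma\in\Gamma}\tau_t\big(k\ell(\gamma)^2-C_0\varepsilon^2\big),\qquad H_\varepsilon=\tau^\varepsilon_{1-\lambda}\operatorname{Vol}(A_0)^{1/n}+\tau^\varepsilon_\lambda\operatorname{Vol}(A_1)^{1/n}.$$
Together with (11), the proposition gives $\rho\le H_\varepsilon^{-n}$ almost everywhere. Since $\int_Z\rho\,d\mathrm{Vol}=1$,
$$\operatorname{Vol}(Z)^{1/n}\ge H_\varepsilon .$$

**The limit.** Let $\varepsilon\to0$. By Lemma 4, the sets $Z$ eventually lie in any given neighborhood of the compact set $A_\lambda$. Hence $\limsup\operatorname{Vol}(Z)\le\operatorname{Vol}(A_\lambda)$. The same lemma and continuity of $\tau_t$ give $\liminf\tau_t^\varepsilon\ge\tau_t(A_0,A_1)$. This proves (1) for compact sets.

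For Borel sets, use inner regularity: passing to compact subsets shrinks $A_\lambda$ and can only increase the coefficients.

It remains to treat $\lambda\in\{0,1\}$. For compact subsets of positive volume and $\lambda=\frac12$, the left side of (1) is finite. So some minimizer from $A_0$ to $A_1$ has $k\ell^2<(n-1)\pi^2$. Thus $\tau_0(A_0,A_1)=0$ and $\tau_1(A_0,A_1)=1$, and (1) is an equality by (I). ∎

## 6. Proof of (ii)⇒(i)

Fix $x\in M$ and a compact set $A_1$ of positive volume. Apply (1) with $\lambda=\frac12$ and with $A_0$ a closed ball shrinking to $x$. Lemma 4 with $\varepsilon_j=0$ lets us pass to the limit exactly as above. For the average $A_{1/2}$ of $\{x\}$ and $A_1$, we obtain
$$\operatorname{Vol}(A_{1/2})\ge\tau_{1/2}(\{x\},A_1)^n\operatorname{Vol}(A_1).\tag{12}$$

For a unit vector $v\in T_xM$, let $\gamma_v$ be the magnetic geodesic with initial velocity $v$. In a chart, $\gamma_v(r)=x+rv+r^2w(r,v)$ with $w$ smooth. So the map $rv\mapsto\gamma_v(r)$ is $C^1$, with the identity as its derivative at $0$. Thus $(r,v)$ are polar coordinates for $0<r<r_0$, for some $r_0>0$.

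By Lemma 4 and (II), the lengths of minimizers from $x$ to $y$ tend to zero as $y\to x$. For small $r$, the minimizer from $x$ to $\gamma_v(r)$ is therefore the arc $\gamma_v|_{[0,r]}$. In polar coordinates, taking midpoints is the map $(r,v)\mapsto(r/2,v)$.

Write the volume element as $j(r,v)\,dr\,dv$. Apply (12) to compact neighborhoods $A_1$ shrinking to $\gamma_v(r)$. This gives $\frac12j(r/2,v)\ge\tau_{1/2}(kr^2)^n\,j(r,v)$. Since $\sigma_{1/2}(q)=1/(2\cos(\sqrt q/2))$,
$$2^{n-1}\frac{j(r/2,v)}{j(r,v)}\ge1+\frac{k}{8}r^2+O(r^4).\tag{13}$$

On the other hand, $j(r,v)=\det X(r)$, where the columns of $X$ are the normal parts of the Jacobi fields obtained by varying $v$. In a $\mathcal D$-parallel orthonormal frame, Lemma 1 gives $X''+KX=0$, with $X(0)=0$ and $X'(0)=I$. Hence $X(r)=rI-\frac{r^3}{6}K(0)+O(r^4)$, and
$$j(r,v)=r^{n-1}\Big(1-\frac{r^2}{6}\operatorname{Ric}_\Omega(v)+O(r^3)\Big).$$
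The left side of (13) is thus $1+\frac{r^2}{8}\operatorname{Ric}_\Omega(v)+O(r^3)$. Letting $r\to0$ gives $\operatorname{Ric}_\Omega(v)\ge k$. ∎
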